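\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\coh}{\mathrm{Coh}}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Coloring triangles without Vitali sets\footnote{2020 AMS subject classification 03E35, 03E25, 14P99, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative to ZF alone, it is consistent with ZF+DC that the similar copies of any given triangle in any Euclidean space form a countably chromatic hypergraph, the isosceles triangles in $\R^2$ do not, and there is no Vitali set. In addition, no balanced extension of the Solovay model contains an equilateral-triangle-free neighborhood assignment. This removes the inaccessible cardinal from a theorem of Zapletal and answers both questions which accompany it.
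\end{abstract}

\section{Introduction}

In ZFC, a Euclidean space can be colored with countably many colors so that no equilateral triangle is monochromatic \cite{ceder, schmerl1}, and even so that no isosceles triangle is \cite{schmerl2}. Zapletal \cite{equi} separated these two theorems: relative to an inaccessible cardinal, it is consistent with ZF+DC that the first holds in all dimensions and the second fails in the plane. He expressed doubt that the inaccessible is needed, and he asked whether in dimensions $d\geq 3$ a coloring of equilateral triangles yields a Vitali set \cite[Question 1.2]{equi}.

The corresponding question was known to have a negative answer, relative to an inaccessible, for algebraic graphs without perfect cliques \cite{ngraphs} and for triangles of a fixed shape in the plane \cite{vitali}. The planar proof depends on the hypergraph being given by linear equations, which fails from dimension three on. The recent models of \cite{bpi} have no Vitali set, but they do not color equilateral triangles at all. We prove the following.

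\begin{theorem}
\label{main}
If ZF is consistent, then so is ZF+DC$_{\aleph_1}$ together with the following statements:
\begin{enumerate}
\item for every $d\geq 1$ and every set $T\subseteq\R^d$ with at least three points, $\R^d$ is a union of countably many sets, none of which contains a similar copy of $T$;
\item every map from $\R^2$ to the ordinals is constant on the vertices of some isosceles triangle;
\item there is no Vitali set.
\end{enumerate}
\end{theorem}

\noindent Thus the main theorem of \cite{equi} needs no large cardinal, and the answer to the question is negative in every dimension. The theorem is sharp in several respects. Item (1) is false for two-point sets. Item (2) cannot be moved to the line, where the isosceles triples are the copies of $\{0,1,2\}$. One coloring can serve finitely many sets $T$ at once, but in general not countably many: if a countable coloring of $\R$ has no monochromatic triple with rational differences, then the least point of the least color present in each coset of $\Q$ gives a Vitali set.

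The second question of \cite{equi} concerns \emph{equilateral-triangle-free neighborhood assignments}. These attach an open neighborhood $c(x)$ to each $x\in\R^d$ so that every equilateral triangle has a vertex $x$ for which $c(x)$ misses one of the other two vertices. Question 1.3 there asks whether a balanced extension of the Solovay model can contain one. Here too the answer is negative.

\begin{theorem}
\label{second}
Let $d\geq 2$. No cofinally balanced extension of the Solovay model contains an equilateral-triangle-free neighborhood assignment on $\R^d$.
\end{theorem}

\noindent The proof of Theorem~\ref{main} uses the fact that one side of a triangle of a given shape determines the other two. It does not settle the following.

\begin{question}
Can Theorem~\ref{main}(1) be extended to all algebraic hypergraphs of arity three which are $2$-irreflexive in the sense of \cite{equi}?
\end{question}

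Section~\ref{algebra} contains the geometry, with Proposition~\ref{geometric} as the main point. Section~\ref{partitions} builds a Cohen extension with a symmetry which prevents any choice from one coset of $\Q$. Section~\ref{colorings} colors all triangles in that extension without breaking the symmetry. Section~\ref{poset} defines the coloring poset, and Section~\ref{independence} proves Theorem~\ref{main}. The idea behind item (3) is that a total coloring decides which point of the coset belongs to a purported Vitali set, while a symmetric coloring cannot make such a decision. Section~\ref{neighborhoods} proves Theorem~\ref{second} and can be read on its own.

Several ideas are borrowed. The coloring poset, its amalgamation, and the treatment of isosceles triangles are adapted from \cite{equi}, now with uncountable conditions. Remainder graphs and their use along a chain of subfields come from \cite{vitali}. Excluding Vitali sets by means of a c.c.c.\ poset which adds a total coloring is the strategy of \cite[Chapter 11]{gst} and \cite{vitali}. Forcing over a Cohen model in place of the Solovay model appears in \cite{bcswy, fatalini}; see \cite{hs, schilhan} for other ways of avoiding the inaccessible. In those papers the object excluded is a well-ordering of $\R$. Proposition~\ref{tame} is akin to results on structured independent sets in clique-free graphs, such as \cite{glpr}.

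Notation follows \cite{jech}. A \emph{coloring} of a graph or hypergraph is a map into $\omega$ which is not constant on any edge; finite objects used as colors are coded by numbers. $\coh(A)$ is the poset adding Cohen reals indexed by $A$.

\section{Algebraic geometry}
\label{algebra}

All shapes and dimensions are treated at once, by recording the shape in two extra coordinates.

\begin{definition}
$X$ is the set of all $x\in\bigcup_{n\geq 3}\R^n$ with $x(0),x(1)>0$. The hypergraph $\Gamma$ on $X$ consists of all triples of distinct points of the same length which have the same first two coordinates $a,b$, and whose squared distances are, in some order, proportional to $1,a,b$. For $x\in X$, put $L(x)=\{\alpha/\beta\colon\alpha,\beta\in\{1,x(0),x(1)\}\}$.
\end{definition}

\noindent So the ratio of any two squared sides of a hyperedge containing $x$ belongs to $L(x)$.

Below, a \emph{field} is a real closed subfield of $\R$. For a field $F$, write $X(F)=X\cap F^{<\omega}$, and let $F\langle a\rangle$ be the smallest field containing $F$ and the set or tuple $a$. Two extensions $F_0,F_1$ of $F$ are \emph{free} over $F$ if every finite tuple from $F_0$ has the same transcendence degree over $F_1$ as over $F$. This is a symmetric notion, and it implies $F_0\cap F_1=F$.

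\begin{fact}
\label{fields}
Let $F$ be a field.
\begin{enumerate}
\item \textnormal{\cite[Section 3.3]{marker}} $F$ is an elementary submodel of $\R$.
\item \textnormal{\cite[Chapter VIII, \S\S3--4]{lang}} $\R$ is a regular extension of $F$. Consequently, finite tensor powers of $\R$ over $F$ are integral domains, and two fields are free over $F$ if and only if they are linearly disjoint over $F$.
\end{enumerate}
\end{fact}

\begin{definition}
For a field $F$ and $x\in\R^n$, let $D(F,x)\subseteq\R^n$ be the set of common zeros of the polynomials over $F$ which vanish at $x$. Let $\eps(F,x)\in[0,\infty]$ be half of its diameter.
\end{definition}

\noindent By the Hilbert basis theorem, $D(F,x)$ is definable in the real field with parameters in $F$. It shrinks as $F$ grows. The next two propositions are variants of results in \cite{equi}.

\begin{proposition}
\label{eps}
Let $F$ be a field and let $F_0,F_1$ be fields free over $F$.
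\begin{enumerate}
\item If $x\in\R^n\setminus F^n$, then $\eps(F,x)>0$.
\item If $y\in F^n$ and $|x-y|\in F$, then $\eps(F,x)\leq|x-y|$. This applies in particular if $\{x,y,z\}\in\Gamma$ and $y,z\in X(F)$.
\item $\eps(F_1,x)=\eps(F,x)$ for all $x\in X(F_0)$.
\item For every finite $a\subset\R$ there is a finite $b\subset F_0$ such that $\eps(F\langle b\rangle,x)\leq\eps(F_1\langle a\rangle,x)$ for all $x\in X(F_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), if $D(F,x)=\{x\}$ then $x\in F^n$ by elementarity. In (2), $D(F,x)$ is contained in the sphere around $y$ passing through $x$. For (3), linear disjointness shows that the ideal of $x$ over $F_1$ is generated by its ideal over $F$.

For (4), choose a finite $b\subset F_0$ minimizing the transcendence degree of $a$ over $F_1\langle b\rangle$. By additivity of transcendence degree, every tuple from $F_0$ has the same degree over $F_1\langle a\cup b\rangle$ as over $F_1\langle b\rangle$, and hence as over $F\langle b\rangle$. Now (3) gives $\eps(F\langle b\rangle,x)=\eps(F_1\langle a\cup b\rangle,x)\leq\eps(F_1\langle a\rangle,x)$.
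\end{proof}

\begin{proposition}
\label{mutual}
If $M[g_0],M[g_1]$ are mutually generic extensions of a model $M$, then their fields of reals are free over $\R\cap M$.
\end{proposition}

\begin{proof}
Let the coordinates of $y\in\R^n\cap M[g_1]$ be linearly dependent over $\R\cap M[g_0]$. There are a name $\dot x\in M$ for a unit vector and a condition $r\in g_0$ forcing over $M[g_1]$ that $\dot x\cdot y=0$. In $M$, build a descending sequence below $r$ which confines $\dot x$ to rational balls with radii tending to zero. The balls converge to a unit vector $v\in M$ with $v\cdot y=0$. This proves linear disjointness.
\end{proof}

\begin{definition}
\begin{enumerate}
\item For a field $F$, the \emph{remainder graph} $\Gamma_F$ on $X\setminus X(F)$ connects $x$ and $y$ if $\{x,y,z\}\in\Gamma$ for some $z\in X(F)$.
\item Let $\approx$ be a symmetric relation on a set $Z$, with loops allowed. For $A\subseteq Z$ put $A^\perp=\{y\in Z\colon\forall x\in A\ x\approx y\}$. The relation is \emph{Noetherian} if there is no infinite strictly decreasing sequence of sets of the form $A^\perp$.
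\item A set $A\subseteq Z$ is \emph{complete} if $A\subseteq A^\perp$; in particular, its points carry loops. It is \emph{independent} if no two distinct points of $A$ are related.
\end{enumerate}
\end{definition}

\noindent The following proposition replaces the linearity used in the planar case.

\begin{proposition}
\label{geometric}
Let $F$ be a field. The following objects exist and are definable from $F$:
\begin{enumerate}
\item a partition $\langle Z_i\colon i\in\omega\rangle$ of $X\setminus X(F)$;
\item on each $Z_i$, a Noetherian relation containing $\Gamma_F\restriction Z_i$;
\item an assignment, to each nonempty complete set $A\subseteq Z_i$, of a map $x\mapsto x^A$ from $A$ to a finite-dimensional real normed space such that for all $x\in A$,
$$\eta(A,x):=\inf\{\|x^A-y^A\|\colon y\in A,\ \{x,y\}\in\Gamma_F\}>0.$$
\end{enumerate}
\end{proposition}

\noindent The infimum of the empty set is $\infty$.

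\begin{proof}
The points with $L(x)\not\subseteq F$ are isolated in $\Gamma_F$. They form one piece, which gets the empty relation. For any other point $x$, let $E_x\subset\R$ be the $F$-linear span of $1$ and the coordinates of $x$. Sort these points by their length $n$ and by the first set $J\subseteq n$ such that $1$ and the $x(j)$ for $j\in J$ form a basis of $E_x$. Fix one of the resulting pieces. For $x,y$ in it, put
$$x\to y\quad\text{if}\quad |x-y|^2-\lambda|x|^2\in E_x\text{ for some }\lambda\in L(x),$$
and put $x\approx y$ if $x\to y$ and $y\to x$. If $\{x,y,z\}\in\Gamma$ and $z\in X(F)$, then $|x-y|^2=\lambda|x-z|^2$ for some $\lambda\in L(x)$. Expanding the right-hand side gives $x\to y$. Thus $\approx$ contains $\Gamma_F$ on the piece.

\begin{claim}
The relation $\approx$ is Noetherian.
\end{claim}

\begin{proof}
Let $r=|J|+2$, let $T$ be the $r$-th tensor power of $\R$ over $F$, and let $\iota_j\colon\R\to T$ for $j<r$ be the coordinate embeddings. Reals $v_0,\dots,v_{r-1}$ are linearly dependent over $F$ if and only if $\det(\iota_jv_k)=0$. Indeed, the determinant is the alternating sum of the tensors $v_{\pi(0)}\otimes\dots\otimes v_{\pi(r-1)}$, and these are linearly independent if the $v_k$ are.

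Apply this to the basis of $E_x$ followed by $\beta|x-y|^2-\alpha|x|^2$, for each choice of $\alpha,\beta$ among $1,x(0),x(1)$, and multiply the nine determinants. As $T$ is a domain, $x\to y$ is equivalent to one fixed polynomial equation in the tuples $\langle\iota_jx\colon j<r\rangle$ and $\langle\iota_jy\colon j<r\rangle$. So the sets $A^\perp$ are preimages, under a fixed map, of algebraic sets over the fraction field of $T$. The Hilbert basis theorem finishes the proof.
\end{proof}

\begin{claim}
If $A$ is nonempty and complete, then every point of $A$ lies on a sphere with center in $F^n$ and radius in $F$, and the $F$-linear span of $A$ has finite dimension over $F$.
\end{claim}

\begin{proof}
For $x\in A$, the loop $x\to x$ says that $|x|^2\in E_x$. Completing the square gives the sphere. It also follows that $|x-y|^2\in E_x$ for all $x,y\in A$. Choose points $x_0,\dots,x_m\in A$ which span the real affine hull of $A$, and let $E=\sum_iE_{x_i}$. For $y\in A$ and $1\leq i\leq m$,
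$$2(x_i-x_0)\cdot(y-x_0)=|x_i-x_0|^2+|y-x_0|^2-|y-x_i|^2\in E.$$
The linear map $v\mapsto\langle(x_i-x_0)\cdot v\colon 1\leq i\leq m\rangle$ is injective on the real span of $A-x_0$, and it sends $A-x_0$ into the finite-dimensional $F$-space $E^m$.
\end{proof}

Fix such a set $A$. Let $R$ be the $F$-algebra generated by the coordinates of its points; by the claim, $R$ is finitely generated. Let $\Phi$ be the set of all $F$-algebra homomorphisms from $R$ to $\R$. For $x\in A$ define $x^A\colon\Phi\to\R^n$ by $x^A(\phi)=\phi x$, applying $\phi$ coordinatewise. This function is bounded, since its values lie on the sphere given by the claim. Any $F$-linear relation among points of $A$ holds among the associated functions. Therefore these functions span a finite-dimensional real space, which we equip with the supremum norm.

Let $x\in A$. There is $\phi\in\Phi$ with $\phi x\neq x$. To see this, let $t$ be a finite tuple which begins with $x$ and generates $R$. Elements of $\Phi$ correspond to points of $D(F,t)$. If all these points began with $x$, then $x\in F^n$ by elementarity, which is false.

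Finally, suppose that $y\in A$, $z\in X(F)$, and $\{x,y,z\}\in\Gamma$. For some $\lambda\in L(x)\subseteq F$ we have $|x-z|^2=\lambda|x-y|^2$, and $\phi$ preserves this equation. As the inclusion map also belongs to $\Phi$,
$$|\phi x-x|\leq|\phi x-z|+|x-z|=\sqrt\lambda\,(|\phi x-\phi y|+|x-y|)\leq 2\sqrt{\max L(x)}\,\|x^A-y^A\|.$$
The left-hand side is positive and does not depend on $y$.
\end{proof}

\section{Invariant partitions}
\label{partitions}

Let $\Lambda$ be the group of finite subsets of $\omega$, with symmetric difference written as $+$.

\begin{fact}
\label{standard}
\begin{enumerate}
\item \textnormal{\cite{hindman}} If an infinite subgroup of $\Lambda$ is partitioned into finitely many sets, then one of them contains a coset of an infinite subgroup.
\item \textnormal{\cite{koppelberg, bjz}} If a poset $Q$ is the union of a continuous increasing $\omega_1$-chain of countable regular subposets, then $Q\times\coh(\omega_1)$ and $\coh(\omega_1)$ have isomorphic completions. In particular, $Q$ is c.c.c.
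\end{enumerate}
\end{fact}

\noindent In (1), the subgroup is isomorphic to $\Lambda$, and the finite unions theorem provides a homogeneous set of the form $\gamma_0+\langle\gamma_1,\gamma_2,\dots\rangle$. In (2), the product is a finite support iteration of $\omega_1$ many countable atomless posets.

\begin{definition}
Suppose that in a model $M$ of ZFC, $\Lambda$ acts on a poset $Q$ by automorphisms. Let $g\subset Q$ be generic over $M$, and assume that the filters $\gamma g$ for $\gamma\in\Lambda$ are pairwise distinct. Let $\Omega$ be the set of these filters, and work in $M[g]$.
\begin{enumerate}
\item A set is \emph{invariant} if it is definable from $\Omega$ and elements of $M$, with $M$ allowed as a predicate.
\item A \emph{cube} is a set $\Delta h$, where $h\in\Omega$ and $\Delta\leq\Lambda$ is an infinite subgroup.
\item The cube $\Delta h$ is \emph{regular} for a sequence $\langle A_n\colon n\in\omega\rangle$ of subsets of $\Omega$ if, whenever $k\in\Delta h\cap A_n$, there is a subgroup $\Delta'\leq\Delta$ of finite index with $\Delta'k\subseteq A_n$.
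\end{enumerate}
If $H$ is a family of finite sets, a set is \emph{$H$-free} if it has no subset in $H$.
\end{definition}

\noindent Subcubes of regular cubes are regular. All $h\in\Omega$ are generic and satisfy $M[h]=M[g]$. Hence a set is invariant exactly when it is the common value of $\dot x/h$ for all $h\in\Omega$, for some name $\dot x\in M$. A well-ordering of names in $M$ therefore gives an invariant well-ordering of the invariant sets of any bounded rank. We use this without further mention to choose invariant sequences of invariant witnesses.

\begin{proposition}
\label{cover}
Let $Y$ be a nonempty invariant set.
\begin{enumerate}
\item Every countable subset of $Y$ is contained in a countable invariant subset of $Y$.
\item If $|Y|\leq\aleph_1$, then $Y$ is the union of an invariant continuous increasing $\omega_1$-chain of countable sets.
\item If $Y$ is countable, it is covered by the ranges of an invariant sequence of maps $f_n\colon\Omega\to Y$.
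\end{enumerate}
\end{proposition}

\begin{proof}
A name for an enumeration of the set in question yields a sequence of names $\dot y_\xi$ in $M$ whose $g$-values list it. For (1) and (2), use the sets $Y\cap\{\dot y_\xi/h\colon\xi<\alpha,\ h\in\Omega\}$. For (3), fix in $M$ an enumeration of $\Lambda$ starting with $0$. Let $f_n(h)=\dot y_n/\gamma h$ for the first $\gamma$ which puts this value in $Y$.
\end{proof}

\begin{proposition}
\label{block}
Let $M$ satisfy ZFC+CH. In $M$ there are a poset $Q$ as in Fact~\ref{standard}(2) and an action of $\Lambda$ on it such that for every generic $g\subset Q$, the filters $\gamma g$ are pairwise distinct and the following hold in $M[g]$.
\begin{enumerate}
\item Some coset of $\Q$ in $\R$ is invariant and has no invariant element.
\item Let $H$ be an invariant family of finite subsets of $\Omega$, and let $\langle A_n\colon n\in\omega\rangle$ be an invariant sequence of subsets of $\Omega$. Suppose that every cube regular for this sequence has an $H$-free subcube. Then there is an invariant map from $\Omega$ to $\omega$ with $H$-free fibers.
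\end{enumerate}
\end{proposition}

\begin{proof}
We construct a continuous chain of countable posets $Q_\alpha$ for $\alpha<\omega_1$, each regular in the later ones, with coherent actions of $\Lambda$. We maintain the following property:
\begin{itemize}
\item[$(*)$] every condition $q$ is compatible with $\gamma q$ for infinitely many $\gamma\in\Lambda$.
\end{itemize}
By a density argument, $(*)$ implies that if $g$ is generic and $q\in g$, then $\gamma q\in g$ for infinitely many $\gamma$. Note that $\gamma q\in g$ is equivalent to $q\in\gamma g$.

Let $Q_0$ consist of the finite partial functions from $\omega$ to $2$, with $\gamma$ flipping the values on the set $\gamma$. At limit stages take unions. Property $(*)$ is clear in both cases.

At stage $\alpha$, a bookkeeping device supplies a $Q_\alpha$-name $\dot H$ for a family of finite subsets of $\Lambda$ which is \emph{equivariant}: for all generic $g$ and all $\gamma$, the family $\dot H/\gamma g$ is the shift of $\dot H/g$ by $\gamma$. By CH, we can arrange that every equivariant nice name over any $Q_\beta$ is supplied cofinally often.

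Let $g\subset Q_\alpha$ be generic and work in $M[g]$. Call an infinite subgroup $\Delta\leq\Lambda$ \emph{recurrent} if for each $q\in g$, the set $\{\gamma\in\Delta\colon\gamma q\in g\}$ contains a subgroup of finite index in $\Delta$. Infinite subgroups of recurrent groups are recurrent. Since $\Lambda$ is abelian, the notion does not change when $g$ is replaced by $\delta g$.

Recurrent groups exist. Enumerate $g=\{q_j\colon j\in\omega\}$, and recursively choose $\gamma_i\notin\langle\gamma_0,\dots,\gamma_{i-1}\rangle$ so that $\gamma q_j\in g$ whenever $j\leq i$ and $\gamma\in\langle\gamma_j,\dots,\gamma_i\rangle$. To do so, take $r\in g$ below all $\gamma q_j$ with $j\leq i$ and $\gamma\in\langle\gamma_j,\dots,\gamma_{i-1}\rangle$, and require $\gamma_ir\in g$. The group generated by all $\gamma_i$ is recurrent.

Say that $\dot H/g$ is \emph{admissible} if every coset of a recurrent group contains an $\dot H/g$-free coset of an infinite subgroup. Put $H(g)=\dot H/g$ if this holds, and $H(g)=\emptyset$ otherwise. Then $H(g)$ is always admissible, and it still depends on $g$ equivariantly.

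For a finite partial function $s$ from $\Lambda$ to $\omega$, let $s+\gamma$ be its shift, and put $s^\Delta=\bigcup_{\gamma\in\Delta}(s+\gamma)$. Let $S(g)$ be the set of all $s$ which have a \emph{witness}: a recurrent group $\Delta$ such that $s^\Delta$ is a function with $H(g)$-free fibers. Order $S(g)$ by reverse inclusion. It contains the empty function, and $S(\gamma g)=S(g)+\gamma$. Define
$$Q_{\alpha+1}=\{\langle q,s\rangle\colon q\in Q_\alpha,\ q\Vdash\check s\in S(\dot g)\},\qquad\gamma\langle q,s\rangle=\langle\gamma q,s+\gamma\rangle.$$
This is a countable dense part of the two-step iteration. We identify $q$ with $\langle q,\emptyset\rangle$.

\begin{claim}
$Q_{\alpha+1}$ satisfies $(*)$.
\end{claim}

\begin{proof}
Given $\langle q,s\rangle$, take a generic $g\ni q$ and a witness $\Delta$ for $s$. Passing to a subgroup of finite index, assume that $\gamma q\in g$ for all $\gamma\in\Delta$. For each such $\gamma$, the group $\Delta$ is also a witness for $s\cup(s+\gamma)$. Some condition in $g$ below $q$ and $\gamma q$ forces this union into $S(\dot g)$, so $\langle q,s\rangle$ and $\gamma\langle q,s\rangle$ are compatible.
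\end{proof}

\begin{claim}
For every $\delta\in\Lambda$, the conditions with $\delta$ in their domain are dense in $S(g)$.
\end{claim}

\begin{proof}
Suppose that $q\in g$ forces that $s\in S(\dot g)$ has no such extension; in particular, $\delta\notin\dom(s)$. Let $\Delta$ be a witness for $s$. Passing to a subgroup of finite index, assume that $\gamma q\in g$ for all $\gamma\in\Delta$, and that $\Delta$ misses the finite set $\delta+\dom(s)$. Then $\delta+\Delta$ is disjoint from $\dom(s^\Delta)$.

By admissibility, there are $\gamma\in\Delta$ and an infinite $\Delta'\leq\Delta$ such that $\delta+\gamma+\Delta'$ is $H(g)$-free. Let $s'=s\cup\{\langle\delta,n\rangle\}$, where $n$ is not in the range of $s$. Then
$$(s'+\gamma)^{\Delta'}\subseteq s^\Delta\cup\big((\delta+\gamma+\Delta')\times\{n\}\big),$$
so $s'+\gamma\in S(g)$. This means that $s'\in S(\gamma g)$, which contradicts $q\in\gamma g$.
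\end{proof}

\noindent Thus stage $\alpha$ adds a total function $\dot e_\alpha\colon\Lambda\to\omega$ with $H(g)$-free fibers. Moving the generic filter by $\gamma$ shifts this function by $\gamma$.

Let $Q=\bigcup_\alpha Q_\alpha$, and let now $g\subset Q$ be generic. For (1), let $\dot u$ name the real whose binary expansion is added by $Q_0$. The reals $\dot u/\gamma g$ are pairwise distinct and have rational differences. So the filters $\gamma g$ are distinct, and the coset $\dot u/g+\Q$ is invariant. If it had an invariant element, then $\dot u/g$ would be invariant, and so would $g$. Thus $g$ would be the only $h\in\Omega$ satisfying some formula $\varphi(h,\Omega)$ with parameters in $M$. But a condition $q\in g$ forcing $\varphi(\dot g,\Lambda\dot g)$ belongs to infinitely many filters in $\Omega$, and all of them satisfy $\varphi$.

For (2), the definition of $H$ gives an equivariant name $\dot H$ for the family of all finite $a\subset\Lambda$ with $\{\delta g\colon\delta\in a\}\in H$. The forcing theorem gives a sequence of antichains $B_n\subset Q$ in $M$ such that $A_n=\{h\in\Omega\colon h\cap B_n\neq\emptyset\}$. By the c.c.c., there is $\alpha$ such that all $B_n$ are subsets of $Q_\alpha$ and a name equivalent to $\dot H$ is treated at stage $\alpha$.

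Let $\Delta$ be recurrent in $M[g\cap Q_\alpha]$. Every cube $\Delta h$ is regular: if $k\in A_n$ and $q\in k\cap B_n$, then $q\in\gamma k$ for all $\gamma$ in a subgroup of finite index in $\Delta$. By the assumption, every coset of $\Delta$ contains an $\dot H/g$-free coset of an infinite subgroup. The existence of such a coset is a $\Sigma^1_1$ statement, so it holds in $M[g\cap Q_\alpha]$ as well. Therefore $\dot H/g$ is admissible there. The map $h\mapsto(\dot e_\alpha/h)(0)$ is invariant, and its value at $\delta g$ is $(\dot e_\alpha/g)(\delta)$, so its fibers are $H$-free.
\end{proof}

\section{Invariant colorings}
\label{colorings}

Fix $M$, $Q$, and $g$ as in Proposition~\ref{block}, and work in $M[g]$. We begin with countable sets.

\begin{definition}
A symmetric relation $\approx$ is \emph{tame} if there are no points $y_i,y'_i$ for $i\in\omega$ such that $y_i\not\approx y'_i$ for all $i$, while $y_i\approx y_j$ and $y_i\approx y'_j$ for all $i<j$.
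\end{definition}

\noindent A Noetherian relation is tame, since the sets $\{y_i\colon i<j\}^\perp$ would decrease strictly. A graph with no loops and no infinite cliques is tame, since the points $y_i$ would form an infinite clique.

\begin{proposition}
\label{tame}
Let $\approx$ be an invariant tame relation on a countable invariant set $Y$. There is an invariant map from $Y$ to $\omega$ each of whose fibers is independent or complete.
\end{proposition}

\begin{proof}
Call a set \emph{homogeneous} if it is independent or complete. The pullback of $\approx$ along a map $f\colon\Omega\to Y$ is tame, and $f$-images of its homogeneous sets are homogeneous. By Proposition~\ref{cover}(3), we may therefore assume that $Y=\Omega$. Let $H$ consist of the finite sets which are not homogeneous; the $H$-free sets are exactly the homogeneous ones. By Proposition~\ref{block}(2), it suffices to find a homogeneous subcube in every cube regular for the sets $\{h\colon h\not\approx\delta h\}$, $\delta\in\Lambda$.

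\begin{claim}
Let $C=\Delta h$ be a regular cube such that no set $C\cap\{y\}^\perp$ with $y\in C$ contains a cube. Then $C$ has an independent subcube.
\end{claim}

\begin{proof}
It suffices to show that a finite subgroup $\Delta_0\leq\Delta$ for which $A=\Delta_0h$ is independent can be enlarged to another one. By regularity, there is a subgroup $\Delta'\leq\Delta$ of finite index such that $\gamma A$ is independent for all $\gamma\in\Delta'$. Consider $\Delta_0$ and the sets $\{\gamma\in\Delta'\colon\gamma k\approx k'\}$ for $k,k'\in A$. None of these finitely many sets contains a coset of an infinite subgroup. By Fact~\ref{standard}(1), some $\gamma\in\Delta'$ avoids them all. Then $A\cup\gamma A$ is independent.
\end{proof}

Suppose that a regular cube $C_0$ has no homogeneous subcube. Then every subcube $C$ has a point $y$ such that $C\cap\{y\}^\perp$ contains a cube and differs from $C$. Otherwise, Fact~\ref{standard}(1) gives a subcube of $C$ in which either all points $y$ satisfy $C\subseteq\{y\}^\perp$, or no set $C\cap\{y\}^\perp$ contains a cube. In the first case this subcube is complete, and in the second the claim applies.

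We can thus recursively choose points $y_i,y'_i\in C_i$ with $y_i\not\approx y'_i$ and cubes $C_{i+1}\subseteq C_i\cap\{y_i\}^\perp$. This contradicts tameness.
\end{proof}

\begin{proposition}
\label{countable}
Every countable invariant set $Y\subset X$ has an invariant $\Gamma$-coloring.
\end{proposition}

\begin{proof}
By Proposition~\ref{cover}(3), it suffices to treat the range of an invariant map $f\colon\Omega\to X$. Let $H$ consist of the triples which $f$ maps onto hyperedges. We verify the assumption of Proposition~\ref{block}(2) for the sets $f^{-1}O$, where $O\subset X$ is basic open, and $\{h\colon f(h)=f(\delta h)\}$, where $\delta\in\Lambda$.

Let $\Delta h$ be a regular cube, and let $\Delta_0\leq\Delta$ be a finite subgroup such that $A=\Delta_0h$ is $H$-free. Again, it suffices to enlarge $\Delta_0$. A limit in $X$ of hyperedges is a hyperedge or a single point. So the points $x\in f''A$ have disjoint basic neighborhoods $O_x$ such that any hyperedge in their union lies within one of them. By regularity, there is $\gamma\in\Delta\setminus\Delta_0$ such that for all $k,k'\in A$ we have $f(\gamma k)\in O_{f(k)}$, and $f(k)=f(k')$ implies $f(\gamma k)=f(\gamma k')$. Each $O_x$ contains at most two points of $f''(A\cup\gamma A)$, so $A\cup\gamma A$ is $H$-free.
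\end{proof}

\noindent We now pass to uncountable sets.

\begin{proposition}
\label{remainder}
Let $F\subseteq F^*$ be invariant fields of size at most $\aleph_1$. Then $X(F^*)\setminus X(F)$ has an invariant $\Gamma_F$-coloring.
\end{proposition}

\begin{proof}
It suffices to color $Z=Z_i\cap X(F^*)$ for one piece $Z_i$ of Proposition~\ref{geometric}. Let $\approx$ be the Noetherian relation restricted to $Z$.

\begin{claim}
\label{completeclaim}
For every countable invariant family $\mathcal{A}$ of complete subsets of $Z$, there is an invariant function $e$ such that for each $A\in\mathcal{A}$, the map $e(A,\cdot)$ is a $\Gamma_F$-coloring of $A$.
\end{claim}

\begin{proof}
The pseudometric $\|x^A-y^A\|$ on each $A$ is separable. By Proposition~\ref{cover}(1), there is a countable invariant set $Y$ of pairs $\langle A,y\rangle$ with $y\in A\in\mathcal{A}$ whose section at each $A$ is dense in $A$. For $k\geq 1$, let $Y_k$ consist of the pairs in $Y$ with $\|y^A\|\leq k$. Connect $\langle A,y\rangle$ with $\langle A,z\rangle$ if $\|y^A-z^A\|>1/k$. Bounded sets in finite dimension are totally bounded, so this graph on $Y_k$ has no infinite clique. It has no loops either, so Proposition~\ref{tame} gives an invariant coloring $e_k$ of it.

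Given $x\in A$, let $k$ be least such that $\|x^A\|+1\leq k$ and $3/k<\eta(A,x)$. Put
$$e(A,x)=\big\langle k,\ \min\{e_k(A,y)\colon\langle A,y\rangle\in Y_k,\ \|x^A-y^A\|<1/k\}\big\rangle.$$
Two points of $A$ with the same value are at distance less than $3/k$, so they are not connected in $\Gamma_F$.
\end{proof}

Let $\mathcal{Z}$ be the family of all sets $A^\perp$ for $A\subseteq Z$. As $\approx$ is Noetherian, $A$ can always be taken finite, so $|\mathcal{Z}|\leq\aleph_1$. Write $\mathcal{Z}$ as the union of an invariant increasing chain of countable families $\mathcal{Z}_\alpha$ for $\alpha<\omega_1$, each containing $Z$ and closed under $\perp$ and finite intersections.

For $A,B\in\mathcal{Z}$, write $A\sim B$ if $B\subseteq A^\perp$. This symmetric relation is tame, since a counterexample $A_i,A'_i$ would make the sets $\bigcap_{i<j}A_i^\perp$ decrease strictly. Let $d_\alpha\colon\mathcal{Z}_\alpha\to\omega$ be as in Proposition~\ref{tame}. For $A\in\mathcal{Z}_\alpha$ with $A\sim A$, put
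$$U_\alpha(A)=\bigcup\{B\in\mathcal{Z}_\alpha\colon d_\alpha(B)=d_\alpha(A),\ B\sim A\}.$$
This is either $A$ itself or the union of a complete fiber of $d_\alpha$, so it is a complete subset of $Z$. Moreover, if $d_\alpha(A)=d_\alpha(B)$ and $A\sim B$, then $A\sim A$, $B\sim B$, and $U_\alpha(A)=U_\alpha(B)$. Let $e_\alpha$ be the function given by Claim~\ref{completeclaim} for the family of all sets $U_\alpha(A)$.

For $x\in Z$, let $A_\alpha(x)$ be the smallest set in $\mathcal{Z}_\alpha$ containing $x$, and put
$$l_\alpha(x)=\big\langle d_\alpha(A_\alpha(x)),\ e_\alpha(U_\alpha(A_\alpha(x)),x)\big\rangle.$$
The second entry is $0$ if $A_\alpha(x)\not\sim A_\alpha(x)$. Let $s(x)$ be the set of all $\alpha$ such that $A_\alpha(x)\neq A_\beta(x)$ for every $\beta<\alpha$. It contains $0$, and it is finite as $\approx$ is Noetherian.

\begin{claim}
If $x,y\in Z$ are connected in $\Gamma_F$, then $l_\alpha(x)\neq l_\alpha(y)$ for some $\alpha\in s(x)\cap s(y)$.
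\end{claim}

\begin{proof}
Once $\{y\}^\perp\in\mathcal{Z}_\alpha$, we have $A_\alpha(x)\subseteq\{y\}^\perp$. Then $y\in A_\alpha(x)^\perp$, and so $A_\alpha(x)\sim A_\alpha(y)$. Let $\alpha$ be the least ordinal for which this last relation holds. If $A_\alpha(x)=A_\beta(x)$ for some $\beta<\alpha$, then $y\in A_\beta(x)^\perp\in\mathcal{Z}_\beta$, and the relation would hold at $\beta$. Hence $\alpha\in s(x)$, and by symmetry $\alpha\in s(y)$. If the first entries of $l_\alpha(x)$ and $l_\alpha(y)$ agree, then $U_\alpha(A_\alpha(x))=U_\alpha(A_\alpha(y))$, and the second entries differ by the choice of $e_\alpha$.
\end{proof}

Fix in $M$ a sequence of distinct points $r_\alpha\in 2^\omega$ for $\alpha<\omega_1$. Given $x\in Z$, let $m$ be least such that the strings $r_\alpha\restriction m$ for $\alpha\in s(x)$ are distinct. Color $x$ by the finite function $\{\langle r_\alpha\restriction m,l_\alpha(x)\rangle\colon\alpha\in s(x)\}$. If $x,y$ get the same color, then they have the same $m$, and $l_\alpha(x)=l_\alpha(y)$ for all $\alpha\in s(x)\cap s(y)$. By the claim, they are not connected.
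\end{proof}

\begin{proposition}
\label{total}
Let $F^*$ be an invariant field of size at most $\aleph_1$. Then $X(F^*)$ has an invariant $\Gamma$-coloring.
\end{proposition}

\begin{proof}
Write $F^*$ as the union of an invariant continuous increasing chain of countable fields $F_\alpha$, starting with the real algebraic numbers. Give each point of $X(F_0)$ a color used nowhere else. Color $x\in X(F_{\alpha+1})\setminus X(F_\alpha)$ by three pieces of data:
\begin{itemize}
\item the first rational ball containing $x$ of diameter less than $\eps(F_\alpha,x)$;
\item its value under an invariant $\Gamma_{F_\alpha}$-coloring, from Proposition~\ref{remainder};
\item its value under an invariant $\Gamma$-coloring of $X(F_{\alpha+1})$, from Proposition~\ref{countable}.
\end{itemize}
Given a hyperedge not contained in $X(F_0)$, take the least $\alpha$ such that it is contained in $X(F_{\alpha+1})$. It has one, two, or three vertices outside $X(F_\alpha)$. Accordingly, the first datum (by Proposition~\ref{eps}(2)), the second, or the third shows that it is not monochromatic.
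\end{proof}

\begin{corollary}
\label{zfc}
With the word ``invariant'' deleted, Propositions~\ref{remainder} and~\ref{total} are theorems of ZFC.
\end{corollary}

\begin{proof}
The same proofs apply, as Propositions~\ref{cover}(1,2), \ref{tame}, and~\ref{countable} become trivial.
\end{proof}

\section{The coloring poset}
\label{poset}

Call a partial function $p$ from $X$ to $\omega$ \emph{proper} if every hyperedge on which $p$ is constant, with value $k$, has diameter at least $2^{-k}$. A point $x\in\dom(p)$ is \emph{$p$-small} over a field $F$ if $2^{-p(x)}\leq\eps(F,x)$. Smallness passes to subfields of $F$. By Proposition~\ref{eps}(2), a hyperedge cannot violate properness if one vertex is small over a field containing the coordinates of the other two. Let $I$ be the ideal of subsets of $\omega$ of asymptotic density zero.

\begin{definition}
\label{posetdef}
$P$ consists of all proper functions $p\colon X(F_p)\to\omega$, where $F_p$ is a field of size at most $\aleph_1$. Put $q\leq p$ if
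\begin{enumerate}
\item $p\subseteq q$;
\item every $x\in\dom(q\setminus p)$ is $q$-small over $F_p$;
\item for every finite $a\subset\R$, the following set belongs to $I$:
$$C(p,q,a)=\{q(x)\colon x\in\dom(q\setminus p)\text{ is not $q$-small over }F_p\langle a\rangle\}.$$
\end{enumerate}
\end{definition}

\noindent It is enough to check (3) for $a\subset F_q$, by Proposition~\ref{eps}(4) with $F_0=F_q$ and $F_1=F=F_p$. Together with Fact~\ref{fields}(1), this shows that membership in $P$ and the ordering are absolute between the models considered below.

\begin{proposition}
\label{closed}
The relation $\leq$ is transitive, and every descending sequence of length at most $\omega_1$ has a lower bound.
\end{proposition}

\begin{proof}
If $r\leq q\leq p$, then (1) and (2) clearly hold for $r$ and $p$, and $C(p,r,a)\subseteq C(p,q,a)\cup C(q,r,a)$.

The union $q$ of a descending sequence $\langle p_\xi\rangle$ is a condition, and it satisfies (1) and (2) with respect to each $p_\xi$. Given a finite $a\subset F_q$, choose $\eta\geq\xi$ with $a\subset F_{p_\eta}$. Points of $\dom(q\setminus p_\eta)$ are small over $F_{p_\eta}\supseteq F_{p_\xi}\langle a\rangle$. So $C(p_\xi,q,a)=C(p_\xi,p_\eta,a)\in I$.
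\end{proof}

\begin{proposition}
\label{extension}
For every $p\in P$ and every field $F^*\supseteq F_p$ of size at most $\aleph_1$, there is $q\leq p$ with $F_q=F^*$. In the model $M[g]$ of Section~\ref{colorings}, if $p$ and $F^*$ are invariant, then $q$ can be chosen invariant.
\end{proposition}

\begin{proof}
Section~\ref{colorings} provides a map $e$ on $X(F^*)\setminus X(F_p)$ which is both a $\Gamma$-coloring and a $\Gamma_{F_p}$-coloring, and which is invariant in the second case. Split the powers of $2$ definably into infinite sets $b_j$ for $j\in\omega$. For a new point $x$, let $q(x)$ be the least $k\in b_{e(x)}$ with $2^{-k}\leq\eps(F_p,x)$. Hyperedges with two or three new vertices are not monochromatic, and those with one new vertex are handled by smallness. All new values are powers of $2$, so (3) holds.
\end{proof}

\begin{proposition}
\label{amalgamation}
Assume that $\R$ is not a union of $\aleph_1$ many meager sets. Let $p_i\leq p$ be finitely many conditions, and write $F=F_p$, $F_i=F_{p_i}$, and $X_i=X(F_i)\setminus X(F)$. Suppose that
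\begin{enumerate}
\item the fields $F_i$ are pairwise free over $F$;
\item every hyperedge meeting three different sets $X_i$ has its side lengths in $F$.
\end{enumerate}
Then the conditions $p_i$ have a common lower bound.
\end{proposition}

\begin{proof}
The sets $X_i$ are disjoint, so $\bigcup_ip_i$ is a function. To see that it is proper, consider a hyperedge in its domain which is not contained in any $X(F_i)$. It meets two or three of the sets $X_i$. If it meets exactly two, then it has a vertex in some $X_i$ and the other two vertices in some $X(F_j)$ with $j\neq i$. If it meets three, then (2) applies. In both cases there are $i\neq j$ and vertices $x\in X_i$ and $y\in X(F_j)$ with $|x-y|\in F_j$. Proposition~\ref{eps}(2,3) gives
$$|x-y|\geq\eps(F_j,x)=\eps(F,x)\geq 2^{-p_i(x)}.$$

Let $F^*$ be the smallest field containing all $F_i$, and let $Y=X(F^*)\setminus\bigcup_iX(F_i)$. For a finite set or tuple $a$ of reals, put
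$$C(a)=\bigcup_{i\neq j}\{p_i(y)\colon y\in X_i\text{ is not $p_i$-small over }F_j\langle a\rangle\}.$$
By Proposition~\ref{eps}(4), each term is contained in a set of the form $C(p,p_i,b)$. Hence $C(a)\in I$.

There are disjoint sets $b_j\subset\omega$ for $j\in\omega$, with union in $I$, such that $b_j\setminus C(x)$ is infinite for all $j$ and all $x\in Y$. To find them, fix a partition of $\omega$ into infinite sets $w_j$. In the Polish space of sequences of natural numbers $\langle k_n\rangle$ with $k_{n+1}>2k_n$, put $b_j=\{k_n\colon n\in w_j\}$. There are at most $\aleph_1$ many requirements, and each holds on a comeager set.

By Corollary~\ref{zfc}, there is a map $e\colon Y\to\omega$ which colors $\Gamma$ and all the graphs $\Gamma_{F_i}$. Extend $\bigcup_ip_i$ to a function $q$ on $X(F^*)$ as follows. For $x\in Y$, choose $q(x)\in b_{e(x)}\setminus C(x)$ so large that $x$ is small over every $F_i$.

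The function $q$ is proper. A hyperedge with two or three vertices in $Y$ is not monochromatic, by the choice of $e$. Suppose that $x$ is the only vertex of $\{x,y,z\}$ in $Y$. If $y,z$ belong to the same $X(F_i)$, use the smallness of $x$. Otherwise $y\in X_i$ and $z\in X_j$ with $i\neq j$. If $q(y)=q(x)$, then $q(y)\notin C(x)$. So $y$ is small over $F_j\langle x\rangle$, a field containing the coordinates of $x$ and $z$.

Finally, $q\leq p_i$. Points of $Y$ are small over $F_i$ by construction, and points of $X_j$ for $j\neq i$ by Proposition~\ref{eps}(3). Also, $C(p_i,q,a)\subseteq C(a)\cup\bigcup_jb_j\in I$.
\end{proof}

\section{The independence result}
\label{independence}

Start with a model $V$ of ZFC+CH. Let $G\subset\coh(\omega_2)$ be generic over $V$, and let $K$ be generic over $V[G]$ for the poset $P$ of $V[G]$. Let $N$ be the class of all sets hereditarily definable in $V[G][K]$ from $K$ and an $\omega_1$-sequence of ordinals. As usual, $N$ is a model of ZF. It contains all reals and is closed under $\omega_1$-sequences in $V[G][K]$, since $\aleph_1$ many definitions and parameters can be coded into one parameter. So $N$ satisfies DC$_{\aleph_1}$. By Proposition~\ref{closed}, all $\omega_1$-sequences of ordinals belong to $V[G]$.

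By Proposition~\ref{extension}, $\bigcup K\in N$ is a proper function defined on all of $X$. Color each point by its value $k$ together with the first rational ball of diameter less than $2^{-k}$ containing it. This is a $\Gamma$-coloring in $N$. Given $T\subseteq\R^d$, choose three of its points, with squared distances proportional to $1,a,b$, and pull the coloring back along $x\mapsto\langle a,b\rangle^\smallfrown x$. This proves Theorem~\ref{main}(1).

For the other two items, work in $V[G]$. Call an inner model $M$ of ZFC+CH \emph{intermediate} if $V[G]$ is a $\coh(\omega_2)$-extension of it. By the c.c.c., any condition in $P$ and any $\omega_1$-sequence of ordinals lie together in some intermediate model. A condition $c\in M$ is \emph{total in $M$} if $F_c=\R\cap M$.

\begin{proposition}
\label{balance}
Let $M$ be intermediate and let $c$ be total in $M$. For every formula $\varphi$ and every $m\in M$, the condition $c$ decides $\varphi(\check m,\dot K)$. The decision is definable in $M$, uniformly from $c$ and $m$.
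\end{proposition}

\begin{proof}
Suppose that $q_0,q_1\leq c$ decide the statement in opposite ways. In $M$, find a set $A\subset\omega_2$ of size $\aleph_1$, $\coh(A)$-names $\dot q_0,\dot q_1$, and a condition $r\in\coh(A)$ which forces this situation in $\coh(\omega_2)$. Let $\pi\in M$ be a permutation of $\omega_2$ moving $A$ to a disjoint set. Then $r\cup\pi r$ forces $\dot q_0$ and $\pi\dot q_1$ to be incompatible conditions below $c$ which lie in mutually generic extensions of $M$. In a $\coh(\omega_2)$-extension, $\R$ is not a union of $\aleph_1$ many meager sets. This contradicts Propositions~\ref{mutual} and~\ref{amalgamation}.

By the homogeneity of Cohen forcing, $c$ forces the statement if and only if, in $M$, the poset $\coh(\omega_2)$ forces that it does.
\end{proof}

\begin{proposition}
There is no Vitali set in $N$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces that a set $\tau$, defined from $\dot K$ and an $\omega_1$-sequence $s$ of ordinals, is a Vitali set. Take an intermediate model $M$ containing $p$ and $s$, and let $Q\in M$ be the poset of Proposition~\ref{block}. By Fact~\ref{standard}(2), $\coh(\omega_2)$ is equivalent to $Q\times\coh(\omega_2)$. So there is a generic $g\subset Q$ such that $M[g]$ is intermediate.

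In $M[g]$, let $U$ be an invariant coset of $\Q$ with no invariant element. Use Proposition~\ref{extension} to find an invariant condition $c\leq p$ total in $M[g]$. By Proposition~\ref{balance}, there is exactly one $v\in U$ such that $c\Vdash\check v\in\tau$, and this $v$ is definable in $M[g]$ from $c$, $s$, and $U$. So $v$ is invariant, a contradiction.
\end{proof}

For isosceles triangles, identify the plane with $\mathbb{C}$. The next proposition is a form of \cite[Proposition 4.1]{equi}, and its proof is the duplication argument given there.

\begin{proposition}
\label{iso}
Let $\langle x_1,x_2,t\rangle\in\mathbb{C}^2\times\R$ be Cohen-generic over $M$, and let $x_0=(x_1+x_2)/2+t\sqrt{-1}\,(x_2-x_1)$.
\begin{enumerate}
\item For distinct $i,j<3$, the triple $\langle x_i,x_j,t\rangle$ is Cohen-generic over $M$.
\item A real which belongs to all three models $M[x_i,x_j]$ belongs to $M$.
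\end{enumerate}
\end{proposition}

\begin{proof}
The triples in (1) are images of the given one under homeomorphisms of $\mathbb{C}^2\times\R$.

For (2), let $r$ be such a real, and write $r=\sigma/\langle x_0,x_1\rangle=\rho/\langle x_1,x_2\rangle$ for names $\sigma,\rho\in M$. The equality of the two values is forced by some neighborhood $O\times J$ of $\langle x_1,x_2,t\rangle$. Let $t'\in J$ be Cohen-generic over $M[x_1,x_2,t]$, and let $x'_0$ be the corresponding apex. Then $r=\sigma/\langle x'_0,x_1\rangle$ as well.

For $x_1\neq x_2$ and $t\neq t'$, the map $\langle x_1,x_2,t,t'\rangle\mapsto\langle x_0,x'_0,x_1\rangle$ is a homeomorphism onto the open set of noncollinear triples: $x_2$ is recovered by reflecting $x_1$ in the line $x_0x'_0$. So $x_0,x'_0$ are mutually generic over $M[x_1]$, and $r\in M[x_1]$. Symmetrically $r\in M[x_2]$, and (1) gives $r\in M$.
\end{proof}

Now suppose that $p$ forces that $\tau$, defined from $\dot K$ and $s$, maps the plane to the ordinals. Take an intermediate model $M$ containing $p$ and $s$, and a condition $c\leq p$ total in $M$. In $M$, let $\dot x$ be the name for a Cohen-generic point of the plane. Use Proposition~\ref{extension} to find a name $\dot q$ for a condition below $c$ which is total in $M[\dot x]$. If $M[x]$ is intermediate, then $\dot q/x$ decides the value $\tau(x)$ by Proposition~\ref{balance}. So there are a nonempty open set $O\subset\mathbb{C}$ and an ordinal $\xi$ such that in $M$,
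$$O\Vdash\coh(\omega_2)\Vdash\dot q\Vdash_P\tau(\dot x)=\check\xi.$$

In $V[G]$, choose a generic triangle $x_0,x_1,x_2\in O$ as in Proposition~\ref{iso} so that $M[x_1,x_2,t]$ is intermediate. By item (1) of that proposition, the models $M[x_i]$ are intermediate and pairwise mutually generic. So each condition $q_i=\dot q/x_i\leq c$ forces $\tau(x_i)=\xi$, and the fields $F_{q_i}$ are pairwise free over $F_c=\R\cap M$.

Consider a hyperedge $\{y_0,y_1,y_2\}$ with $y_i\in M[x_i]$. The two coordinates recording its shape are shared by all vertices, so they belong to $M$. Its side lengths are therefore multiples of one another by reals of $M$. Hence each of them belongs to all three models $M[x_i,x_j]$, and so to $M$. By Proposition~\ref{amalgamation}, the conditions $q_i$ have a common lower bound. It forces $\tau$ to be constant on the isosceles triangle $\{x_0,x_1,x_2\}$. This completes the proof of Theorem~\ref{main}.

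\section{Neighborhood assignments}
\label{neighborhoods}

Let $W$ be the Solovay model derived from an inaccessible cardinal $\kappa$. A \emph{small model} is a generic extension of the ground model, inside $W$, by a poset of size less than $\kappa$. We use only the following features of balance.

\begin{fact}
\label{balancefact}
\textnormal{\cite[Section 5.2 and Theorem 9.1.1]{gst}, \cite[Section 2]{reloaded}} Let $R$ be a cofinally balanced poset in $W$. Then $R$ adds no reals. For every $p\in R$ and every real $s$, there are a small model $M$ containing $s$ and a nonempty open set $O\subseteq R$ below $p$, with $R$ and $O$ definable from parameters in $M$, such that any two elements of $O$ lying in mutually generic extensions of $M$ are compatible.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{second}]
Restrict an assignment to a plane, identified with $\mathbb{C}$, and shrink each neighborhood to a disc of rational radius centered at its point. This gives a function $\rho\colon\mathbb{C}\to\Q^+$ such that every equilateral triangle has a vertex $x$ with $\rho(x)$ at most the side length. Suppose that $p\in R$ forces $\dot\rho$ to be such a function. Take $M$ and $O$ from Fact~\ref{balancefact} so that $\dot\rho$ is definable from parameters in $M$.

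Let $\zeta=e^{\pi\sqrt{-1}/3}$, so that $\zeta+\bar\zeta=1$, and let $D=\Q(\zeta)$, a countable dense subset of $\mathbb{C}$. Since $R$ adds no reals, for every $y\in\mathbb{C}$ there are $q\in O$ and $f\colon D\to\Q^+$ such that
$$q\Vdash\forall a\in D\ \ \dot\rho(y+a)=f(a).$$
Apply this to a point $y$ Cohen-generic over $M$. The usual factoring and homogeneity of the Solovay model yield, in $M$, a product $S$ of the Cohen poset of the plane with some $\coll(\omega,\lambda)$, $\lambda<\kappa$, a condition $s\in S$, and names $\dot q,\dot f$ with the following property. For every $S$-generic filter over $M$ in $W$ containing $s$, its Cohen point and the values of $\dot q,\dot f$ form a triple as above. Take two mutually generic such filters, giving triples $\langle y,q_0,f_0\rangle$ and $\langle z,q_1,f_1\rangle$.

For $a\in D$, put $y_a=y+\zeta a$ and $z_a=z-\bar\zeta a$. These points are distinct by mutual genericity. They form an equilateral triangle with the point
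$$x=\bar\zeta y_a+\zeta z_a=\bar\zeta y+\zeta z,$$
which does not depend on $a$.

\begin{claim}
For every rational $\eps>0$ there is $a\in D$ such that $|y_a-z_a|<\min\{\eps,f_0(\zeta a),f_1(-\bar\zeta a)\}$.
\end{claim}

\begin{proof}
This is a density argument in $S\times S$. Let $s_0,s_1\leq s$ have Cohen coordinates $U_0,U_1$, and pick $a\in D\cap(U_1-U_0)$. Then the open sets $U_0+\zeta a$ and $U_1-\bar\zeta a$ meet.

Strengthen $s_0$ so that it decides $f_0(\zeta a)$ and its Cohen coordinate $U'_0$ satisfies $U'_0+\zeta a\subseteq U_1-\bar\zeta a$. Then strengthen $s_1$ so that it decides $f_1(-\bar\zeta a)$ and its Cohen coordinate $U'_1$ satisfies $U'_1-\bar\zeta a\subseteq U'_0+\zeta a$. Finally, shrink both Cohen coordinates to confine $y_a$ and $z_a$ to one disc of diameter less than $\eps$ and less than the two decided values.
\end{proof}

The conditions $q_0,q_1$ are compatible. Take a common lower bound which decides the value of $\dot\rho(x)$ to be some $\eps$, and apply the claim. This condition forces the side of the equilateral triangle $\{x,y_a,z_a\}$ to be smaller than $\dot\rho$ at all three vertices, a contradiction.
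\end{proof}

\end{document}
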